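\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xb}{\mathbf{x}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Edge rings with $q$-linear presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori, Ohsugi, and Tsuchiya settled the conjecture that the edge ring of a
finite connected simple graph is a hypersurface whenever its resolution is
$q$-linear for some $q \geq 3$. We give a short proof of their theorem by
counting, with no polytopes and no case analysis. The proof shows that it is
enough to assume that the presentation of the toric ideal is $q$-linear.
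\end{abstract}

\maketitle

\section{Introduction}
Fix a field $K$, and let $G$ be a finite simple graph with vertices
$1,\ldots,n$ and edges $e_1,\ldots,e_m$. Consider the homomorphism from
$S=K[y_1,\ldots,y_m]$ to $K[x_1,\ldots,x_n]$ that sends $y_k$ to $x_ix_j$,
where $e_k=\{i,j\}$. Its image is the \emph{edge ring} $K[G]$, and its kernel
is the \emph{toric ideal} $I_G$. This paper concerns the graphs for which the
minimal free resolution of $K[G]$ over $S$ is $q$-linear. For $q=2$, their
edge rings were determined by Ohsugi and Hibi.

\begin{Proposition}[{\cite[Theorem 4.6]{OH}}]
\label{prop:OH}
Among edge rings of connected graphs, those with a $2$-linear resolution are,
up to isomorphism, the polynomial extensions of the edge rings of the complete
bipartite graphs $K_{2,\delta}$ with $\delta \geq 2$.
\end{Proposition}

Hibi, Matsuda, and Tsuchiya \cite{HMT} conjectured that only hypersurfaces
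occur when $q \geq 3$, and confirmed this for $q=3$. After the work of
Tsuchiya \cite{T} on bipartite graphs and of Nandi and Nanduri \cite{NN} on
chordal graphs, the conjecture was settled by Mori, Ohsugi, and Tsuchiya.

\begin{Proposition}[{\cite[Theorem 0.1]{HMT} for $q=3$,
\cite[Theorem 1.3]{MOT} for $q\geq 4$}]
\label{prop:MOT}
If $G$ is connected and $K[G]$ has a $q$-linear resolution for some
$q \geq 3$, then $K[G]$ is a hypersurface.
\end{Proposition}

The proof in \cite{MOT} bounds the regularity of $K[G]$ from below by the
degree of the $h^*$-polynomial of the edge polytope. Most of it is devoted to
estimating this degree for tricyclic graphs, which are built from a list of
fifteen multigraphs, by constructing interior lattice points case by case.

We prove the following stronger statement directly. We say that $K[G]$ has a
\emph{$q$-linear presentation} if $I_G \neq 0$ is generated in degree $q$ and
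its first syzygies are generated by linear ones.

\begin{Theorem}
\label{thm:main}
Let $G$ be a finite simple graph, connected or not, and let $q\geq 3$. If
$K[G]$ has a $q$-linear presentation, and in particular if it has a $q$-linear
resolution, then $K[G]$ is a hypersurface.
\end{Theorem}

For $q\geq 3$, then, an edge ring with a $q$-linear presentation has a
$q$-linear resolution. This fails for $q=2$, for instance for $K_{3,3}$; see
Greif and McCullough \cite[Theorem 1.2]{GM}.

The new point in the proof is that a graph without $4$-cycles whose edge ring
has codimension at least two contains an \emph{induced} subgraph whose edge
ring has codimension exactly two (Lemma~\ref{lem:codim2}). Such a subgraph
inherits a $q$-linear presentation. Its toric ideal then needs at least $q+1$
generators by Cramer's rule, and at most three by a parity argument.

The closest earlier argument is \cite[Lemma 4.2]{MOT}, which treats graphs
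with no even cycle. It too passes to an induced subgraph of codimension two
and compares $q+1$ with $3$, obtaining the subgraph and the bound $3$ from the
special structure of those graphs. A count of generators also concludes the
proof in \cite{HMT}. For other graphs, \cite{MOT} passes to tricyclic
subgraphs that need not be induced, and this is where the polytopes enter.

From Theorem~\ref{thm:main} we also recover the classification for $q\geq3$.
By a \emph{nontrivial block} we mean a maximal $2$-connected subgraph.

\begin{Theorem}[{\cite[Theorem 1.5]{MOT}}]
\label{thm:class}
Suppose that $G$ is connected and $q\geq 3$. The resolution of $K[G]$ is
$q$-linear exactly when the list of nontrivial blocks of $G$ is one of the
following{\rm :}
\begin{itemize}
\item[{\rm (i)}]
a cycle of length $2q${\rm ;}
\item[{\rm (ii)}]
one non-bipartite block, formed by a cycle of length $2q$ and a path that
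joins two of its vertices and is otherwise disjoint from it{\rm ;}
\item[{\rm (iii)}]
a cycle of length $2q$ and an odd cycle{\rm ;}
\item[{\rm (iv)}]
two odd cycles, of lengths $r_1$ and $r_2$ and at distance $\ell\geq 0$ from
each other, where $r_1+r_2+2\ell=2q$.
\end{itemize}
\end{Theorem}

The corresponding list for $q=2$ is derived in \cite[Theorem 1.4]{MOT} from
the work of Ohsugi and Hibi, independently of Proposition~\ref{prop:MOT}, and
we do not revisit it. None of the results quoted above is used in our proofs.

Section~\ref{sec:toric} contains the two bounds on the number of generators,
neither of which involves graphs. Section~\ref{sec:edge} deals with induced
subgraphs. Theorems~\ref{thm:main} and~\ref{thm:class} are proved in
Section~\ref{sec:proofs}.

\section{Toric rings with $q$-linear presentations}
\label{sec:toric}

Give $S=K[y_1,\ldots,y_m]$ the standard grading. For a homogeneous ideal
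$I\neq 0$, write $\mu(I)$ for its minimal number of generators and
$\beta_{i,j}$ for the graded Betti numbers of $S/I$. The ring $S/I$ has a
\emph{$q$-linear resolution} if $\beta_{i,j}=0$ whenever $i\geq 1$ and
$j\neq q+i-1$. It has a \emph{$q$-linear presentation} if this holds for
$i=1,2$. In other words, the minimal generators of $I$ have degree $q$, and
their syzygy module is generated by vectors of linear forms.

For linear resolutions, the following bound is contained in the one of
Eisenbud and Goto \cite{EG} that is used in \cite{MOT}. We prove it by the
familiar argument behind the Hilbert--Burch theorem.

\begin{Lemma}
\label{lem:lower}
Let $I$ be a homogeneous prime ideal that is not principal. If $S/I$ has a
$q$-linear presentation, then $\mu(I)\geq q+1$.
\end{Lemma}

\begin{proof}
Let $f_1,\ldots,f_r$ be minimal generators of $I$, so $r\geq 2$. They are
irreducible, because $I$ is prime and contains no nonzero form of degree less
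than $q$. In particular, $f_1$ and $f_2$ are coprime.

Over the fraction field of $S$, the linear syzygies span the
$(r-1)$-dimensional space of vectors orthogonal to $(f_1,\ldots,f_r)$. Take
$r-1$ independent ones as the rows of a matrix. By Cramer's rule, the vector
of its signed maximal minors is $(hf_1,\ldots,hf_r)$ for some rational
function $h\neq0$. Since $hf_1$ and $hf_2$ are polynomials and $f_1,f_2$ are
coprime, $h$ is a polynomial. The minors have degree $r-1$, and hence
$r-1\geq q$.
\end{proof}

Now let $A$ be an $n\times m$ matrix of nonnegative integers whose columns
$A_1,\ldots,A_m$ all have the same positive sum. The \emph{toric ideal} $I_A$
is the kernel of the homomorphism $S\to K[x_1,\ldots,x_n]$ with
$y_k\mapsto \xb^{A_k}$. It is a homogeneous prime ideal. Put
$L_A=\{\ab\in\ZZ^m : A\ab=0\}$, and for $0\neq\ab\in L_A$ put
\[
f_\ab=\prod_{a_k>0}y_k^{a_k}-\prod_{a_k<0}y_k^{-a_k},
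\qquad
\|\ab\|=\sum_{k=1}^m|a_k| .
\]
The entries of $\ab$ add up to zero, so $f_\ab$ is homogeneous of degree
$\|\ab\|/2$. We need only two basic facts about toric ideals
\cite[Lemma 4.2 and Corollary 4.3]{St}:
\begin{itemize}
\item the binomials $f_\ab$ generate $I_A$;
\item the codimension of $S/I_A$, that is, the height of $I_A$, equals
$\rank L_A$.
\end{itemize}
In particular, if $L_A=\ZZ\ab\neq0$, then $I_A=(f_\ab)$, since $f_\ab$ divides
each $f_{t\ab}$.

The next lemma adapts to the norm $\|\cdot\|$ the classical parity argument of
Minkowski and Voronoi for counting the shortest vectors of a lattice. We shall
apply it in codimension two. There the whole resolution is known by Peeva and
Sturmfels \cite{PS} (see \cite{HQS} for a recent application to $2$-linear
resolutions), but we do not need that theory.

\begin{Lemma}
\label{lem:upper}
If $I_A$ is generated in a single degree $q$ and $\rank L_A=c$, then
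$\mu(I_A)\leq 2^c-1$.
\end{Lemma}

\begin{proof}
Every nonzero vector of $L_A$ has norm at least $2q$. Choose a minimal
generating set of $I_A$ among the binomials $f_\ab$. If $f_\ab$ is chosen,
then $\|\ab\|=2q$. Moreover, $\ab$ has an odd entry, as otherwise $\ab/2$
would be a vector of $L_A$ of norm $q$.

Suppose that two different chosen generators $f_\ab$ and $f_\bb$ satisfy
$\ab\equiv\bb \pmod{2L_A}$. By minimality $\ab\neq\pm\bb$, so both
$(\ab+\bb)/2$ and $(\ab-\bb)/2$ are nonzero vectors of $L_A$. Therefore
\[
4q\leq \frac{\|\ab+\bb\|+\|\ab-\bb\|}{2}
=\sum_{k=1}^m\max\{|a_k|,|b_k|\}
<\|\ab\|+\|\bb\|=4q,
\]
where the strict inequality holds because $a_k$ and $b_k$ are both odd for
some $k$. This contradiction shows that the chosen generators give distinct
nonzero classes of $L_A/2L_A$, a group of order $2^c$.
\end{proof}

\section{Induced subgraphs and edge rings}
\label{sec:edge}

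In this section we find an induced subgraph of codimension two, and check that
it inherits a $q$-linear presentation. Graphs may be disconnected.

\subsection{Codimension of edge rings}

We have $I_G=I_A$, where $A$ is the vertex-edge incidence matrix of $G$. The
lattice $L_G:=L_A$ consists of the integer weightings of the edges whose sum
at every vertex is zero. Set
\[
\gamma(G)=\codim K[G]=\rank L_G .
\]
We write $G-v$ for the graph that remains when a vertex $v$ and the edges at
$v$ are deleted.

\begin{Lemma}
\label{lem:rank}
If $G$ has $n$ vertices and $m$ edges, then
\begin{itemize}
\item[{\rm (a)}] $\gamma(G)\geq m-n${\rm ;}
\item[{\rm (b)}] $\gamma(G)\leq\gamma(G-v)+1$ for every vertex $v$ of degree
at most two.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) holds because $L_G$ is defined by $n$ equations in $m$ unknowns. For
(b), identify $L_{G-v}$ with the set of weightings in $L_G$ that vanish on the
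edges at $v$. There are at most two such edges and their weights add up to
zero, so this imposes at most one linear condition.
\end{proof}

The next lemma is the key step. It combines Lemma~\ref{lem:rank} with the
usual count of common neighbors in a graph without $4$-cycles, as in
\cite{KST}.

\begin{Lemma}
\label{lem:codim2}
If $G$ has no $4$-cycle and $\gamma(G)\geq2$, then $G$ has an induced subgraph
$H$ with $\gamma(H)=2$.
\end{Lemma}

\begin{proof}
Among the induced subgraphs with $\gamma\geq2$, choose one, $H$, with the
fewest vertices. Say $H$ has $n$ vertices and $m$ edges, and let $v$ be a
vertex of minimum degree $d$ in $H$. Then $\gamma(H-v)\leq1$. If $d\leq2$,
Lemma~\ref{lem:rank}~(b) gives $\gamma(H)=2$.

Suppose that $d\geq3$. Lemma~\ref{lem:rank}~(a), applied to $H-v$, gives
$(m-d)-(n-1)\leq1$. Since $m\geq dn/2$, we obtain
\[
n\geq m-d\geq \frac{d(n-2)}{2}\geq\frac{3(n-2)}{2},
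\]
that is, $n\leq6$. On the other hand, two vertices of $H$ have at most one
common neighbor, because there is no $4$-cycle. Hence
\[
\binom n2\geq\sum_{w\in V(H)}\binom{\deg_H w}{2}\geq 3n,
\]
that is, $n\geq7$. This is a contradiction.
\end{proof}

\subsection{Toric ideals of induced subgraphs}

The following is a special case of a result of Ohsugi, Herzog, and Hibi
\cite[Corollary 2.5]{OHH}. We recall the argument.

\begin{Lemma}
\label{lem:induced}
Let $H$ be an induced subgraph of $G$ with $I_H\neq0$. A $q$-linear
presentation of $K[G]$ restricts to a $q$-linear presentation of $K[H]$.
\end{Lemma}

\begin{proof}
Grade $S$ by $\ZZ^n$, giving $y_k$ the multidegree $A_k$, and call a
multidegree \emph{internal} if it is supported on $V(H)$. Let $S_H\subset S$
be the polynomial ring on the edges of $H$, so that $I_H=I_G\cap S_H$. Since
$H$ is induced, a monomial has internal multidegree if and only if it lies in
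$S_H$.

Choose multihomogeneous minimal generators of $I_G$ and of their syzygy
module. Express an element of $I_G$, or a syzygy, of internal multidegree
homogeneously in terms of these generators. Since multidegrees have
nonnegative entries, every generator and every coefficient that occurs has
internal multidegree. Thus the generators of $I_G$ of internal multidegree
generate $I_H$, and their syzygies over $S_H$ are generated by the chosen
syzygies of internal multidegree. The former are linearly independent of
degree $q$, and the latter are linear.
\end{proof}

\section{Graphs with $q$-linear presentations}
\label{sec:proofs}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K[G]$ is not a hypersurface, so that $\gamma(G)\geq2$. A
$4$-cycle would give a nonzero quadratic binomial in $I_G$, so $G$ has none.
By Lemma~\ref{lem:codim2}, $G$ has an induced subgraph $H$ with $\gamma(H)=2$.
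The prime ideal $I_H$ has height two and so is not principal, and $K[H]$ has a
$q$-linear presentation by Lemma~\ref{lem:induced}. Now Lemmas~\ref{lem:lower}
and~\ref{lem:upper} yield
\[
q+1\leq\mu(I_H)\leq 2^2-1=3,
\]
which contradicts $q\geq3$.
\end{proof}

The classification follows as in \cite{MOT}, by listing the hypersurfaces and
reading off their degrees.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A hypersurface of degree $q$ has a $q$-linear resolution. So, by
Theorem~\ref{thm:main}, $K[G]$ has a $q$-linear resolution if and only if
$L_G=\ZZ\ab$ with $\|\ab\|=2q$.

A linear relation among the rows of the incidence matrix is a weighting of the
vertices that takes opposite values at the ends of each edge. As $G$ is
connected, this matrix therefore has rank $n-1$ if $G$ is bipartite, and rank
$n$ otherwise. Thus $\gamma(G)=1$ means that either $G$ is bipartite and
$m-n+1=1$, or $G$ is not bipartite and $m-n+1=2$. The number $m-n+1$ is the
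sum of the corresponding numbers for the nontrivial blocks. By the ear
decomposition, a nontrivial block contributes $1$ if it is a cycle, $2$ if it
consists of three internally disjoint paths with common ends, and more
otherwise. Of three such paths, two form an even cycle. It follows that
$\gamma(G)=1$ if and only if the nontrivial blocks are as in one of (i)--(iv),
with $2q$ replaced by some even number $N$.

In cases (i)--(iii), let $\ab$ be alternately $1$ and $-1$ on the even cycle
and $0$ elsewhere. In case (iv), walk around the first cycle, along a shortest
path to the second, around the second, and back along the same path. Let $\ab$
be obtained by adding $1$ and $-1$ alternately to the weights of the edges
traversed. As both cycles are odd, $\ab$ is $\pm1$ on the cycles and $\pm2$ on
the path. In every case $\ab\in L_G$ and $\|\ab\|=N$. Since $\ab$ has an entry
$\pm1$, it generates the rank one lattice $L_G$. Hence the resolution is
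$q$-linear exactly when $N=2q$.
\end{proof}

\end{document}
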